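\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Monotonicity of the invasion speed]{Travelling waves for strongly competitive systems: monotonicity and sharp asymptotics of the invasion speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how the speed of the bistable Lotka--Volterra wave varies with the ratio of the diffusion rates. For all parameters, the invader is strictly accelerated by its own diffusion. If the competition is strong enough, the speed is strictly monotone on the whole range of ratios. Without that assumption, the conjectured monotonicity is false. We also find the exact leading correction, of order $k^{-2/3}$, to the infinite competition limit $k\to+\infty$.
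\end{abstract}

\maketitle

\section{Introduction}

Two species that disperse and compete in a homogeneous habitat are classically described by the system
\[
\left\{\begin{aligned}
\partial_t u&=d_1\partial_{xx}u+u(r_1-a_1u-k_1v),\\
\partial_t v&=d_2\partial_{xx}v+v(r_2-a_2v-k_2u).
\end{aligned}\right.
\]
In the bistable case, their territories are separated by a travelling wave with a unique speed $c$ (Gardner \cite{Gardner}, Kan-On \cite{KanOn}). Does it pay to be more motile? In a bounded heterogeneous habitat with neutral competition it does not (Dockery et al. \cite{Dockery}). Here the question has two parts: the sign of $c$, and its variations with $d=d_2/d_1$.

The sign is now understood. Girardin and Nadin \cite{GN} proved that the speed converges, locally uniformly in $d$, as the competition rate $k$ goes to infinity. The sign of their limit favours the more diffusive species, up to an explicit factor. For finite $k$, a long series of partial results (see \cite{Review,NO}) ended with the work of Kenne \cite{Kenne1,Kenne2} and of Ma, Xiao and Zhou \cite{MXZ}. They showed that $c$ changes sign at most once as $d$ increases, and characterized the cases where it does.

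Much less is known about the variations. Monotonicity in $d$, monotonicity in $k$ and the rate of convergence as $k\to+\infty$ were all left open in \cite{GN}. On numerical grounds, Alzahrani, Davidson and Dodds \cite{ADD12} conjectured that the speed is monotone in the relative motility. With the convention that $c<0$ when $v$ invades, this means that $c$ decreases with $d$. The best result we know of is Kenne's \cite{Kenne2}: $\partial_dc<0$ if $c=0$, or if $c<0$ and $d\geq1$. It does not cover a retreating species ($c>0$), and global monotonicity is recorded there as open.

We remove the restriction $d\geq1$, prove the global conjecture for large $k$, and disprove it in general. We also upgrade the convergence in \cite{GN} to $\mathcal C^1$ convergence and determine its rate.

The next section states the results and collects the tools. The third deals with the diffusion rate of the invader. The fourth studies the adjoint problem as $k\to+\infty$, and the fifth deals with the diffusion rate of the retreating species.

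\section{Formulation of the problem and main theorems}

\subsection{Model}

With the scaling of \cite{GN} and $\xi=x-ct$, the wave solves
\begin{equation}\label{wave}
\left\{\begin{aligned}
&-u''-cu'=u(1-u)-kuv,\\
&-dv''-cv'=rv(1-v)-\alpha kuv,\\
&(u,v)(-\infty)=(1,0),\quad (u,v)(+\infty)=(0,1),\quad u'<0<v'.
\end{aligned}\right.
\end{equation}
The constants $\alpha,r>0$ are fixed. We always assume bistability, that is $k>\max(1,r/\alpha)$, and denote the speed by $c=c_{k,d}$.

We recall the result of \cite[Sections 3 and 4]{GN}; the normalization $\alpha\geq r$ made there is removed by exchanging the species. Let $k\to+\infty$ while the diffusion ratio converges to some $d>0$. Then the speed converges to $c_{\infty,d}$, which has the sign of $\alpha^2/r-d$. After translation, the profiles converge locally uniformly to continuous functions $u_\infty,v_\infty$ with the same limits at infinity, such that $u_\infty=0$ on $[0,+\infty)$, $v_\infty=0$ on $(-\infty,0]$ and
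\begin{gather*}
-u_\infty''-c_{\infty,d}u_\infty'=u_\infty(1-u_\infty),\quad u_\infty'<0\quad\text{in }(-\infty,0),\\
-dv_\infty''-c_{\infty,d}v_\infty'=rv_\infty(1-v_\infty),\quad v_\infty'>0\quad\text{in }(0,+\infty),\\
\sigma:=v_\infty'(0^+)=-\tfrac{\alpha}{d}u_\infty'(0^-)>0.
\end{gather*}

\subsection{``Motility is strength'' theorems}

\begin{thm}\label{main}
\begin{enumerate}
\item For every $k$ and $d$, we have $\partial_dc_{k,d}<0$ if $c_{k,d}\leq0$, and $\partial_d(c_{k,d}/\sqrt d)<0$ if $c_{k,d}\geq0$.
\item There exists $k_0=k_0(\alpha,r)$ such that $\partial_dc_{k,d}<0$ for all $k\geq k_0$ and all $d\in(0,+\infty)$.
\item Assume $1<k<\alpha/r$ and let $s_*\in(0,1)$ solve $3s_*^2-2s_*^3=rk/\alpha$. Then
\[
\lim_{d\to+\infty}c_{k,d}=2\sqrt{1-s_*},\qquad c_{k,d}<2\sqrt{1-s_*}\ \text{ for large }d.
\]
In particular, $\partial_dc_{k,d}>0$ for some arbitrarily large values of $d$.
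\end{enumerate}
\end{thm}

\begin{rem}
In the original variables the speed is $\sqrt{r_1d_1}\,c=\sqrt{r_1d_2}\,c/\sqrt d$. Thus (1) says that the invader, whichever it is, always advances faster if it diffuses more. By (2), under strong competition the retreating species also gains by diffusing more. By (3), under moderate competition it may hasten its own retreat. So neither the sign condition in (1) nor the largeness of $k$ in (2) can be dropped.
\end{rem}

To state the second theorem, we write $c=c_{\infty,d}$ and set
\begin{align*}
N_\infty&=\frac{\alpha^2}{d\sigma}\int_{-\infty}^0e^{c\xi}u_\infty'^2+\frac1\sigma\int_0^{+\infty}e^{c\xi/d}v_\infty'^2,\\
B_\infty&=\frac{r}{d\sigma}\int_0^{+\infty}e^{c\xi/d}v_\infty(1-v_\infty)v_\infty'.
\end{align*}
We also need the universal constant $I=\int_0^{+\infty}U>0$, where $U$ is the unique solution (see Lemma \ref{inner}) of
\begin{equation}\label{layer}
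U''=U(U+t),\qquad 0\leq U(t)-\max(0,-t)\to0\quad\text{as }|t|\to+\infty,
\end{equation}
the inequality being required on all of $\R$.

\begin{thm}\label{rate}
The function $d\mapsto c_{\infty,d}$ is $\mathcal C^1$. Let $\Lambda(d)=2I\sigma^{1/3}/N_\infty>0$. As $k\to+\infty$, locally uniformly in $d\in(0,+\infty)$,
\begin{align}
\partial_dc_{k,d}&\to\partial_dc_{\infty,d}=-B_\infty/N_\infty<0,\label{r1}\\
k^{5/3}\partial_kc_{k,d}&\to-\tfrac23\Lambda(d)(d-r),\label{r2}\\
c_{k,d}&=c_{\infty,d}+\Lambda(d)(d-r)k^{-2/3}+o(k^{-2/3}).\label{r3}
\end{align}
In particular, if $d\neq r$, the convergence is eventually strictly monotone in $k$. For large $k$, the invasion reverses at
\begin{equation}\label{r4}
d_k=\frac{\alpha^2}{r}+4I\,\frac{\alpha^2-r^2}{r}\Big(\frac{\sqrt3\,\alpha}{rk}\Big)^{2/3}+o(k^{-2/3}).
\end{equation}
\end{thm}

\subsection{Well-posedness and adjoint problem}

The following is known; see \cite{Gardner,KanOn} and \cite[Lemma 2.1, Proposition 2.2 and Theorem 2.4]{Kenne2}.

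\begin{thm}
Problem \eqref{wave} has a solution for exactly one $c$, and $c\in(-2\sqrt{rd},2)$. The profile is unique up to translation and converges exponentially at $\pm\infty$, as do its derivatives. The speed and the normalized profile (in the $H^2$ topology) depend smoothly on $(k,d)$. The adjoint system
\begin{equation}\label{adj}
\left\{\begin{aligned}
\phi''-c\phi'+(1-2u)\phi+kv(\psi-\phi)&=0,\\
d\psi''-c\psi'+r(1-2v)\psi-\alpha ku(\psi-\phi)&=0
\end{aligned}\right.
\end{equation}
has a solution with $\phi,\psi>0$ which decays exponentially at $\pm\infty$, as do its derivatives.
\end{thm}

Throughout the paper we write
\begin{gather*}
p=-u',\quad q=v',\quad P=p/u,\quad Q=q/v,\quad j=\alpha p+dq,\\
f=u(1-u)-kuv,\quad g=rv(1-v)-\alpha kuv,\\
F=\alpha u(1-u)-rv(1-v),\quad m=\alpha p\phi,\quad n=dq\psi,
\end{gather*}
and $x_-=\max(0,-x)$. Integrals without bounds are over $\R$. The wave equations give
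\begin{equation}\label{first}
p'=f-cp,\qquad dq'=-g-cq,\qquad j'=F-c(\alpha p+q),
\end{equation}
\begin{equation}\label{ric}
P'=P^2-cP+1-u-kv,\qquad -dQ'=dQ^2+cQ+r(1-v)-\alpha ku.
\end{equation}

As in \cite{KanOn,Kenne2}, we differentiate \eqref{wave} with respect to a parameter and test against $(-\alpha\phi,\psi)$. With $N=\int(\alpha p\phi+q\psi)>0$ and $B=\int\psi q'$, this yields
\begin{equation}\label{der}
N\partial_dc=-B,\qquad N\partial_kc=\alpha\int uv(\psi-\phi).
\end{equation}
The functions $\alpha(p\phi'-f\phi)$ and $-(dq\psi'+g\psi)$ vanish at infinity and, by \eqref{adj} and \eqref{first}, have the same derivative. Hence
\begin{equation}\label{flux}
K:=\alpha(p\phi'-f\phi)=-(dq\psi'+g\psi),\qquad K'=\alpha k(uq\phi-vp\psi).
\end{equation}
In particular,
\begin{equation}\label{cons}
\alpha p\phi'+dq\psi'=\alpha u(1-u)\phi-rv(1-v)\psi+\alpha kuv(\psi-\phi).
\end{equation}

\begin{lem}\label{basic}
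Every wave satisfies:
\begin{enumerate}
\item $P^2-cP\leq k$ and $dQ^2+cQ\leq\alpha k$;
\item $P^2-cP\geq kv-1$ where $kv>1$, and $dQ^2+cQ\geq\alpha ku-r$ where $\alpha ku>r$;
\item $j\leq C$ and $ku^2v\leq C$, where $C$ depends only on $\alpha$, $r$ and an upper bound for $d$.
\end{enumerate}
\end{lem}

\begin{proof}
If $P^2-cP>k$ somewhere, then by \eqref{ric} $P$ blows up further to the right. If $kv>1$ and $P^2-cP<kv-1$ at $\xi_0$, then $x^2-cx+1-kv(\xi_0)$ is negative for $x\in[0,P(\xi_0)]$, so $P$ reaches $0$ to the right of $\xi_0$. Both are impossible. For $Q$ we argue towards the left.

By \eqref{first}, $j(\xi)\leq j(\zeta)+\alpha/4+|c|(\alpha+1)$ for $\zeta\in[\xi-1,\xi]$. Averaging in $\zeta$ and using $\int j=\alpha+d$ bounds $j$. Finally, where $kv\geq2$, (2) gives $ku^2v\leq2(p^2+|c|p)$.
\end{proof}

\section{Dependency on the diffusion rate of the invader}

The flux $K$ appears in \cite{Kenne2}, where the sign of $B$ is obtained from a maximum principle. The new point is that we let $K$ change sign and only estimate the mass of $K_-$.

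\begin{proof}[Proof of Theorem \ref{main} (1)]
Assume $c\leq0$ and let $\lambda=-c/d\geq0$. Since $K=d(q'\psi-q\psi')+cq\psi$, we have
\begin{equation}\label{BK}
2dB=\int K+\lambda\int n.
\end{equation}
Let $R=\log\frac{vp\psi}{uq\phi}$. By \eqref{flux}, $K'$ has the sign of $-R$, and
\[
\frac{\phi'}{\phi}=\frac{p'}p+c+\frac Km,\qquad\frac{\psi'}\psi=\frac{q'}q-\lambda-\frac Kn.
\]
Therefore
\begin{equation}\label{R}
R'=P+Q-c-\lambda-\frac Km-\frac Kn.
\end{equation}

Let $t>0$ and let $(a,b)$ be a component of the bounded open set $\{K<-t\}$. Then $K'(a)\leq0\leq K'(b)$, so $R(b)\leq0\leq R(a)$. Integrating \eqref{R} gives
\[
\int_a^b\Big(P+\frac{K_-}n\Big)\leq\lambda(b-a).
\]
We sum over the components and integrate in $t\in(0,+\infty)$:
\[
\int PK_-+\int\frac{K_-^2}n\leq\lambda\int K_-.
\]
If $K_-\not\equiv0$, the Cauchy--Schwarz inequality yields
\[
\Big(\int K_-\Big)^2\leq\int n\int\frac{K_-^2}n<\lambda\int n\int K_-,
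\]
and $B>0$ by \eqref{BK}. If $K\geq0$, then $B>0$ unless $c=0$ and $K\equiv0$. In that case $R\equiv0$, which contradicts \eqref{R}. Hence $\partial_dc<0$.

Exchanging the species produces a wave with diffusion ratio $1/d$, speed $-c/\sqrt{rd}$, and reaction coefficients independent of $d$. The first assertion, applied to this wave, gives the second.
\end{proof}

\section{Limit problem for the adjoint}

Here we prove Theorem \ref{rate}. We follow a sequence of waves along which $k\to+\infty$ and $d$ has a positive finite limit. In formulas about the limit, $c$ and $d$ denote the limiting values. Statements hold far enough along the sequence, with constants $C$ independent of $k$. Since $d$ and $1/d$ are bounded, each estimate has a symmetric version, obtained by exchanging $(u,\phi,\xi)$ with $(v,\psi,-\xi)$. For instance, $kuv^2\leq C$.

We normalize by $\alpha u(0)=dv(0)$, so that $(u,v)\to(u_\infty,v_\infty)$, and by $\phi(0)=1$. As $j'$ is bounded, $j=(dv-\alpha u)'$ converges locally uniformly to $j_\infty=(dv_\infty-\alpha u_\infty)'>0$, and $j_\infty(0)=d\sigma$.

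\subsection{Properties of the wave}

\begin{lem}\label{outer}
For each $\eta>0$, $kv+q\to0$ uniformly on $(-\infty,-\eta]$ and $ku+p\to0$ uniformly on $[\eta,+\infty)$. Moreover, $u(1-u)\leq Cp$ and $v(1-v)\leq Cq$ on $\R$.
\end{lem}

\begin{proof}
By Lemma \ref{basic}, $Q\leq C\sqrt k$ on $\R$ and $Q\geq\sqrt k/C_\eta$ on $(-\infty,-\eta/2]$. So $v$ and $q$ are exponentially small in $\sqrt k$ on $(-\infty,-\eta]$.

We next bound $p$ from below. Where $kv\geq2$, Lemma \ref{basic} gives $P\geq1/C$. Where $kv\leq2$ and $\xi\geq-1$, we have $\xi\leq1$ and $q\leq Ck^{-1/2}$, so $\alpha p\geq j/2\geq1/C$. On $(-\infty,-1]$, the function $\rho=p/(1-u)$ solves
\[
\rho'=u\Big(1-\frac{kv}{1-u}\Big)-c\rho-\rho^2.
\]
It does not blow up to the left, so $\rho\leq1+|c|<Q$. Thus $kv/(1-u)$ is increasing on this half-line, and hence at most $1/2$. It follows that $\rho'\geq u(-1)/2-C\rho$. Since $\rho$ stays positive to the left, $\rho\geq u(-1)/(2C)$. The other claims are symmetric.
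\end{proof}

The two species overlap in a layer of width $\varepsilon=(\sigma k)^{-1/3}$. Its limiting equation \eqref{layer} is classical for fast reaction fronts \cite{GR}. Let
\[
U_k(t)=\frac{\alpha u(\varepsilon t)}{d\sigma\varepsilon},\qquad V_k(t)=\frac{v(\varepsilon t)}{\sigma\varepsilon}.
\]

\begin{lem}\label{inner}
Problem \eqref{layer} has a unique solution $U$. It is positive and $V(t):=U(t)+t=U(-t)$. We have $(U_k,V_k)\to(U,V)$ locally uniformly, $U_kV_k\to UV$ in $L^1(\R)$, $\int UV=1$, and $u+v\geq\varepsilon/C$ on $\R$.
\end{lem}

\begin{proof}
The functions $U_k'$, $V_k'$ and $U_kV_k(U_k+V_k)$ are bounded, $U_k(0)=V_k(0)$, and $(V_k-U_k)'\to1$ locally uniformly. By \eqref{wave}, any limit point satisfies $U''=UV$, with $U\geq0$ and $V=U+t\geq0$. The bound on $UV(U+V)$ gives $U(+\infty)=V(-\infty)=0$. So $U$ solves \eqref{layer}.

The difference $w$ of two solutions vanishes at infinity and solves $w''=(U_1+U_2+t)w$, where the coefficient is nonnegative. Hence $w=0$. Since $V(-t)$ is also a solution, $V(-t)=U(t)$. A zero of $U$ would be double and would force $U\equiv0$, so $U>0$. By monotonicity, $u+v\geq\min(u(0),v(0))\geq\varepsilon/C$.

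As $U''\geq tU$, both $U$ and $U'$ decay exponentially at $+\infty$. So $\int UV=\int U''=1$. The probability measures $q\,d\xi$ converge to $v_\infty'\,d\xi$ and are therefore tight. By Lemma \ref{outer}, $v(1-v)$ then converges in $L^1(\R)$. Integrating the equations for $v$ and $v_\infty$ gives
\[
d\sigma\int U_kV_k=\alpha k\int uv=c+r\int v(1-v)\to c+r\int v_\infty(1-v_\infty)=d\sigma.
\]
Scheff\'e's lemma gives the $L^1$ convergence.
\end{proof}

\subsection{Convergence of the adjoint}

\begin{lem}\label{theta}
The ratio $\theta=\psi/\phi$ satisfies $|\theta-1|\leq C\varepsilon^2$ on $\R$.
\end{lem}

\begin{proof}
By symmetry it suffices to bound $\theta$ from above. Consider a local maximum at which $\theta>1$. There $\phi'/\phi=\psi'/\psi=:y$ and $\psi''/\psi\leq\phi''/\phi$, so \eqref{adj} gives
\[
A:=\frac{\alpha k}du\Big(1-\frac1\theta\Big)+kv(\theta-1)\leq C(1+|y|).
\]
By \eqref{cons},
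\[
(\alpha p+dq\theta)y=\alpha u(1-u)-rv(1-v)\theta+\alpha kuv(\theta-1).
\]
Lemma \ref{outer} then yields $|y|\leq C+A/\max(P,Q)$. Since $k(u+v)\geq\varepsilon^{-2}/C$, Lemma \ref{basic} shows that $\max(P,Q)\to+\infty$ uniformly. Hence $A\leq C$, and $\theta\leq1+C_0\varepsilon^2$ at every local maximum, for some constant $C_0\geq1$.

If $\theta$ exceeds this bound somewhere, it therefore does so on a half-line. Note that $k\varepsilon^2\to+\infty$. If the half-line is a neighbourhood of $+\infty$, then $\phi''-c\phi'+M\phi\leq0$ near $+\infty$ with $M>c^2/4$. By Sturm's comparison theorem, this contradicts $\phi>0$.

If it is a neighbourhood of $-\infty$, then $d\psi''-c\psi'\geq M\psi$ near $-\infty$ with $M$ as large as we wish. The maximum principle gives $\psi=O(e^{(2+|c|)\xi})$. On the other hand, $x=\phi'/\phi$ satisfies $x'\leq1+cx-x^2$ there and does not blow up to the left. So $x\leq1+|c|$, and $\theta\to0$ at $-\infty$. This is again a contradiction.
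\end{proof}

\begin{lem}\label{adjlim}
The functions $\phi,\psi$ are uniformly bounded and converge locally uniformly to
\[
\phi_\infty(\xi)=\begin{cases}e^{c\xi}u_\infty'(\xi)/u_\infty'(0^-),&\xi\leq0,\\ e^{c\xi/d}v_\infty'(\xi)/\sigma,&\xi\geq0.\end{cases}
\]
\end{lem}

\begin{proof}
At every point, $kv\geq2$ or $\alpha ku\geq2r$. In both cases Lemma \ref{basic} (2) gives $kuv\leq C\sqrt k\,j$. By \eqref{first} and \eqref{flux},
\[
(m+n)'=2(\alpha f\phi-g\psi)-c(\alpha p\phi+q\psi).
\]
Lemmas \ref{outer} and \ref{theta} now give $m+n=j\phi\,(1+O(\varepsilon^2))$ and
\[
\Big(\log\frac{m+n}{j^2}\Big)'=c\,\frac{\alpha p+q}j+O(\varepsilon^2\sqrt k).
\]
The error is $O(k^{-1/6})$. The quotient $(\alpha p+q)/j$ is bounded, and tends to $1$ for $\xi<0$ and to $1/d$ for $\xi>0$. Integrating from $0$ proves the convergence.

Choose $L$ with $u_\infty(-L)>3/4$. On $(-\infty,-L]$ we have $\phi''-c\phi'>0$. So $\phi$ has no local maximum there, and $\phi\leq\phi(-L)$. The same argument bounds $\psi$ near $+\infty$, and Lemma \ref{theta} concludes.
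\end{proof}

\subsection{Derivatives of the speed}

\begin{proof}[Proof of Theorem \ref{rate}]
By Lemma \ref{adjlim} and the convergence of the probability measures $p\,d\xi$ and $q\,d\xi$, we have $N\to N_\infty$. By Lemma \ref{inner}, $\alpha kuv\,d\xi$ concentrates at $0$ with mass $d\sigma$. Therefore
\[
B=\frac1d\int\psi\big(\alpha kuv-rv(1-v)-cq\big)\to\sigma+\int_0^{+\infty}\phi_\infty v_\infty''=-\int_0^{+\infty}\phi_\infty'v_\infty'=B_\infty.
\]
So $\partial_dc\to-B_\infty/N_\infty$.

Next, $D_k(t)=\varepsilon^{-2}(\psi-\phi)(\varepsilon t)$ is uniformly bounded and solves
\[
D_k''=(U_k+V_k)D_k+(1-2u)\phi-\frac rd(1-2v)\psi+\frac cd\psi'-c\phi',
\]
where the last four terms are evaluated at $\varepsilon t$. For bounded $t$, \eqref{cons} reads $j\phi'+\varepsilon dqD_k'=O(\varepsilon)$. Thus $|\phi'|+|\psi'|\leq C\varepsilon(1+|D_k'|)$. By the mean value theorem and Gr\"onwall's lemma, $D_k'$ is locally bounded. Up to extraction, $D_k$ converges locally uniformly to a bounded solution of
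\[
-D''+(U+V)D=\frac rd-1.
\]
The function $W=U-tU'=V-tV'$ is even and decays exponentially. Since $W'=-tUV$, a direct computation gives
\[
-W''+(U+V)W=3UV,\qquad\int W=4I.
\]
Testing the equation for $D$ against $W$, we find $\int UVD=\frac43I(\frac rd-1)$, whatever the subsequence. By \eqref{der} and Lemma \ref{inner},
\[
k^{5/3}N\partial_kc=d\sigma^{1/3}\int U_kV_kD_k\to\tfrac43I\sigma^{1/3}(r-d).
\]

Both limits hold along every sequence of the kind considered. They are therefore continuous in $d$ and locally uniform. This proves \eqref{r1} and \eqref{r2}. Integrating \eqref{r2} from $k$ to $+\infty$ gives \eqref{r3}.

By Theorem \ref{main} (1), $d\mapsto c_{k,d}$ has at most one zero $d_k$. For large $k$ it has one, and $d_k\to\alpha^2/r$. At $d=\alpha^2/r$ the limiting speed vanishes, so $d\sigma^2/2=r/6$. Hence $\sigma=r/(\sqrt3\alpha)$ and $B_\infty=\sigma/2$. Inserting $d=d_k$ in \eqref{r3} and using \eqref{r1} gives \eqref{r4}.
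\end{proof}

\section{Dependency on the diffusion rate of the retreating species}

To prove Theorem \ref{main} (2), it remains to treat $k\to+\infty$ and $d\to0$ simultaneously, at arbitrary relative rates. Rather than identify a limit of the adjoint, we compare it with a barrier.

\subsection{A comparison principle}

Given a smooth function $h$, let
\[
\Sigma=r(2v-1)h+ch'-dh'',\qquad h_*=h+\frac{\Sigma}{\alpha ku},
\]
so that $(h_*,h)$ solves the second equation of \eqref{adj}. Its defect in \eqref{cons} is
\begin{equation}\label{T}
\begin{aligned}
\mathcal T[h]&=\alpha(ph_*'-fh_*)+dqh'+gh\\
&=jh'-Fh+v\Sigma+\frac1k\big(P\Sigma'+(P^2-1+u)\Sigma\big).
\end{aligned}
\end{equation}

\begin{lem}\label{comp}
Assume that $h(\xi_1)=0$, that $h>0$ and $\mathcal T[h]\geq0$ on $(\xi_1,+\infty)$, and that $\liminf_{+\infty}h>0$. Then $\chi=h/\psi$ is nondecreasing on $[\xi_1,+\infty)$.
\end{lem}

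\begin{proof}
The function $\bar K=-(dqh'+gh)$ satisfies $\bar K'=\alpha k(uqh_*-vph)$. Let $X=\bar K-\chi K=-n\chi'$ and $Y=h_*-\chi\phi$. By \eqref{flux},
\[
X'=\frac KnX+\alpha kuqY,\qquad\alpha pY'=\alpha fY+\Big(1+\frac mn\Big)X+\mathcal T[h].
\]
The off-diagonal coefficients are positive and the source is nonnegative. So the set $\{X>0,Y\geq0\}$ is invariant towards the right, and $\{X>0,Y<0\}$ is invariant towards the left.

Suppose $X(\xi_0)>0$ for some $\xi_0>\xi_1$. Then $\chi$ decreases either on $[\xi_0,+\infty)$ or on $[\xi_1,\xi_0]$. The first case contradicts $\chi(+\infty)=+\infty$. The second contradicts $\chi(\xi_1)=0<\chi(\xi_0)$.
\end{proof}

\subsection{Small diffusion and large competition}

We follow a sequence of waves with $k\to+\infty$, $d\to0$ and $0<c<2$, normalized by $v(0)=1/2$. Statements again hold far enough along the sequence. The constants $C$ depend only on $\alpha$ and $r$.

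\begin{lem}\label{small}
The following properties hold.
\begin{enumerate}
\item $c\geq1/C$, $P\leq\sqrt k+2$ and $q\leq C\sqrt k$.
\item Uniformly on $[-1,+\infty)$, $u\leq C\xi_-+o(1)$ and $j+cv\geq c-C\xi_-^2-o(1)$.
\item $(1-v)P^2\leq(1-\kappa)k$ on $\R$, for some $\kappa=\kappa(\alpha,r)\in(0,1/5]$.
\item For each $\delta>0$, $Q\to+\infty$ uniformly on $\{v\leq1-\delta\}$. In particular, $q\,d\xi$ converges to the Dirac mass at $0$.
\item For each $\eta>0$, we eventually have $q'>0$ on $(-\infty,-\eta]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The bound on $P$ follows from Lemma \ref{basic}. Multiplying the equation for $j$ by $j$ gives
\[
Cc\geq c\int j(\alpha p+q)=\int Fj\geq\frac{\alpha^2-rd}6-\alpha r\int vp.
\]
Moreover, $\int vp\leq\int_0^1\min(1,C/(kx^2))\,dx\to0$. So $c\geq1/C$. At the maximum of $q$, we have $cq=-g\leq\alpha kuv\leq C\sqrt k$.

(2) We have $u(0)\leq Ck^{-1/2}$ and $p\leq C$, which gives the first bound. On $[0,+\infty)$, $P\geq\sqrt k/2$, so $\int_0^{+\infty}u\to0$. It remains to integrate the equation for $j$:
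\[
j(\xi)\geq c(1-v(\xi))-\alpha\int_\xi^{+\infty}u.
\]

(3) Where $v\geq1/4$, this follows from (1). If $v(\xi)\leq1/4$, then $v\leq1/2$ on $[\xi,\xi+1/(4C\sqrt k)]$. Suppose also $P(\xi)^2\geq(1-\kappa)k$. By \eqref{ric}, $P'\geq k/4$ on that interval. So $P$ reaches $(\sqrt{1-\kappa}+1/(16C))\sqrt k$, which contradicts (1) if $\kappa$ is small.

(4) By (2), there is a fixed $\eta_0>0$ such that $j\geq c/4$ on $[-\eta_0,0]$. Hence
\begin{equation}\label{ulow}
\alpha u(-\eta)\geq c\eta/4-d\qquad(0<\eta\leq\eta_0).
\end{equation}
On $(-\infty,-\eta_0]$, the claim now follows from Lemma \ref{basic} (2). On the rest of $\{v\leq1-\delta\}$, $j$ is bounded away from $0$. At a point where $dq\geq j/2$, $Q\geq j/(2d)$ is large. At any other point $\alpha ku\geq kj/(2P)$ is large, and Lemma \ref{basic} (2) applies again.

(5) By \eqref{ulow} and (4), on $(-\infty,-\eta]$ we have
\[
dq''+cq'=-g'\geq v\big((\alpha ku-r)Q-\alpha kp\big)>0.
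\]
Thus $e^{c\xi/d}q'$ increases from its limit $0$ at $-\infty$.
\end{proof}

\begin{prop}\label{smallB}
Far enough along the sequence, $B>0$.
\end{prop}

\begin{proof}
\emph{Construction of the barrier.} Let $\delta=\kappa/8$ and $\beta_0=1/2-\delta$. Then $\beta_0>1/4$ and
\begin{equation}\label{beta}
(1-\kappa)(1-\beta_0)\leq(1-\kappa/2)\beta_0.
\end{equation}
Let $\eta\in(0,1)$ be a small constant depending only on $\alpha,r$, with $\eta\leq c/(2r)$ along the sequence. Fix a smooth function $\beta$ on $[-\eta,+\infty)$, nonincreasing for $\xi\leq0$ and nondecreasing for $\xi\geq0$, such that
\[
\beta(0)=\beta_0,\qquad\beta=1\text{ on }[\eta,+\infty),\qquad\int_{-\eta}^0\beta>1+\frac2r.
\]
Below, the terms $O(1)$ and $o(1)$ are uniform in $\xi\geq-\eta$ and may depend on $\beta$. The constants $C$ do not. Define
\[
h=\frac cr+\Delta,\qquad\Delta(\xi)=\int_0^\xi(\beta-v).
\]
For each wave, $h$ is bounded, $h(-\eta)<0$, and $h\geq c/(2r)$ on $[0,+\infty)$. Let $\xi_1\in(-\eta,0)$ be its largest zero. Using \eqref{first}, we compute
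\[
\Sigma=c(\beta-1+v)+dq-d\beta'+r(2v-1)\Delta,\qquad\Sigma'=\alpha kuv+2rq\Delta+O(1).
\]
Substituting in \eqref{T}, the terms $-jv$, $dqv$ and $\alpha pv$ cancel. We are left with
\[
\mathcal T[h]=\beta(j+cv)-\frac{\alpha c}ru(1-u)+\frac{P^2}k\big(dq-c(1-v-\beta)\big)+E\Delta+o(1),
\]
where
\[
E=rv^2-\alpha u(1-u)+\frac rk\big(2Pq+(P^2-1+u)(2v-1)\big).
\]

By Lemma \ref{small}, $|E|\leq C$ everywhere and $E\geq0$ on $[0,+\infty)$. Moreover, $\Delta\geq-\eta$ on $[0,+\infty)$, and $|\Delta|\leq5\eta\beta$ on $[-\eta,0]$ by the monotonicity of $\beta$. So $E\Delta\geq-C\eta\beta$. Since $1-v-\beta\leq(1-v)(1-\beta_0)$, Lemma \ref{small} (3) and \eqref{beta} give
\[
\frac{P^2}k(1-v-\beta)\leq(1-\kappa/2)\beta.
\]
With Lemma \ref{small} (2), we obtain
\[
\mathcal T[h]\geq\beta\Big(\frac{c\kappa}2-C\eta\Big)-o(1).
\]
This is positive if $\eta$ was chosen small enough. By Lemma \ref{comp}, $\chi=h/\psi$ is nondecreasing on $[\xi_1,+\infty)$.

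\emph{Sign of $B$.} We claim that
\[
H(\xi):=\int_{\xi_1}^\xi hq'=h(\xi)q(\xi)+\int_{\xi_1}^\xi(v-\beta)q>0\qquad\text{for }\xi>\xi_1.
\]
Fix $\eta'\in(0,\eta)$, independent of the wave, such that $h\geq c/(2r)$ on $[-\eta',+\infty)$. On $(\xi_1,-\eta']$, the claim follows from Lemma \ref{small} (5). Where $\xi\geq-\eta'$ and $v\leq1-\delta$, Lemma \ref{small} (4) gives
\[
H\geq v\Big(\frac{cQ}{2r}-\max\beta\Big)>0.
\]
Where $v\geq1-\delta$, the concentration of $q\,d\xi$ at $0$ gives
\[
H\geq\frac{v^2}2-\beta_0v-o(1)\geq\frac{\delta(1-\delta)}2-o(1)>0.
\]

The quotient $H/\chi$ tends to $0$ at $+\infty$. It also tends to $0$ at $\xi_1$, because $0\leq H/\chi\leq\int_{\xi_1}^\xi\psi q'$ near that point. Since $q'>0$ on $(-\infty,\xi_1]$, an integration by parts yields
\[
B>\int_{\xi_1}^{+\infty}\frac{H'}\chi=\int_{\xi_1}^{+\infty}\frac{H\chi'}{\chi^2}\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
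For large $k$, the speed is negative at $d=2\alpha^2/r$. By Theorem \ref{main} (1), $c$ and $\partial_dc$ are then negative for all larger $d$. If the statement were false, there would thus be a sequence with $k\to+\infty$, $d\leq2\alpha^2/r$ and $\partial_dc\geq0$. Along it $c>0$, again by Theorem \ref{main} (1). Up to extraction, $d$ converges. A positive limit contradicts \eqref{r1}, and the limit $0$ contradicts Proposition \ref{smallB}.
\end{proof}

\subsection{Failure of monotonicity}

We now fix $k\in(1,\alpha/r)$ and let $d\to+\infty$. Here $\varepsilon=d^{-1/2}$ and the constants may depend on $k$. The normalized competition coefficients satisfy $\alpha k/r>k^2$, and in that case $c>0$ for every $d$ \cite[Corollary 1.4]{MXZ}.

The limiting speed will come from an energy balance, in the spirit of \cite{ADD10}. The strict inequality will come from an Airy-type correction, an effect known for scalar fronts in slowly varying media \cite{GKSV}.

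\begin{proof}[Proof of Theorem \ref{main} (3)]
By Lemma \ref{basic} and \eqref{first}, $P\leq C$, $q\leq C\varepsilon$ and $|q'|\leq C\varepsilon^2$. The function
\[
G(s)=\int_0^{s/k}x(1-kx)\,dx=\frac{3s^2-2s^3}{6k^2}
\]
is increasing on $[0,1]$. Multiplying the equation for $v$ by $q$ gives
\begin{equation}\label{energy}
\int uvq=\frac1{\alpha k}\Big(\frac r6+c\int q^2\Big)=G(s_*)+O(\varepsilon).
\end{equation}
Let $s=1-c^2/4\in(0,1)$ and normalize by $kv(0)=s$. We must show that $s\to s_*$ and that $s>s_*$ for large $d$.

By \eqref{ric}, $Z=P-c/2$ solves
\begin{equation}\label{Z}
Z'=Z^2+s-kv-u.
\end{equation}
It is negative near $-\infty$ and, by Lemma \ref{basic} (2), positive near $+\infty$. Let $-L$ be its largest zero. There $Z'\geq0$, so $s_1:=kv(-L)<s$ and $L>0$. Multiplying \eqref{Z} by $P$ gives $(P^2/2)'\geq(s-kv)P-p$. Also, $P\geq c/2$ on $[-L,+\infty)$. Hence
\begin{equation}\label{two}
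\int_{-\infty}^0(s-kv)P\leq C,\qquad\int_{-L}^{+\infty}uvq\leq\frac{C\varepsilon}c.
\end{equation}

\emph{The limit.} Take a sequence along which $s\to\bar s$. Given $v_0\in(0,\bar s/k)$, centre the waves at the point where $v=v_0$. Up to extraction, $(u,v,P)$ converges locally uniformly. In the limit, $v\equiv v_0$ and
\[
P'=P^2-cP+1-kv_0-u.
\]
The limit $P$ is Lipschitz and, by \eqref{two}, integrable. So it vanishes at $\pm\infty$, which forces $u(\pm\infty)=1-kv_0$. By monotonicity, the limit $u$ is the constant $1-kv_0$.

Taking $v$ as the variable of integration, dominated convergence gives $\int_{-\infty}^0uvq\to G(\bar s)$. By \eqref{energy}, $\bar s\leq s_*<1$. So $c$ stays away from $0$, and \eqref{two} then gives $\bar s=s_*$.

\emph{A lower bound for $s-s_1$.} Where $\xi\geq-L$ and $kv\leq1$, \eqref{two} yields
\[
\frac d2q^2=\int_\xi^{+\infty}(g+cq)q\geq r\int_{1/k}^1x(1-x)\,dx-C\varepsilon.
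\]
So $q\geq\varepsilon/C$ there. Let $\ell=\varepsilon^{1/3}L$ and $z(t)=\varepsilon^{-1/3}Z(\varepsilon^{-1/3}t)$. Then $z(-\ell)=0$, $z>0$ on $(-\ell,+\infty)$, and
\[
z'\leq z^2+C|t|\ \text{ on }[-\ell,0],\qquad z'\leq z^2-t/C\ \text{ on }[0,1].
\]
If $\ell\to0$ along a sequence, these inequalities give first $z=o(1)$ on $[-\ell,1]$ and then $z(1)<0$, which is absurd. Therefore $\ell\geq1/C$ and
\begin{equation}\label{gap}
s-s_1\geq\varepsilon^{2/3}/C.
\end{equation}

\emph{A lower bound for $s_1$.} We have $P\leq c$ on $(-\infty,-L]$. Indeed, at an interior maximum with $P>c$, \eqref{ric} would give $u\geq1-s=c^2/4$. Then $P''=p-kq\geq c^3/4-C\varepsilon>0$, which is impossible.

So $u\leq1-kv-P'$ on this half-line. By \eqref{two} and \eqref{gap}, $\int_{-\infty}^{-L}P\leq C\varepsilon^{-2/3}$. An integration by parts now gives
\[
\int_{-\infty}^{-L}uvq\leq G(s_1)+\int_{-\infty}^{-L}P\,(vq)'\leq G(s_1)+C\varepsilon^{4/3}.
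\]
With \eqref{energy} and \eqref{two}, we get $G(s_*)\leq G(s_1)+C\varepsilon$. As $G'(s_*)>0$, this implies $s_1\geq s_*-C\varepsilon$. By \eqref{gap}, $s>s_*$ for large $d$.
\end{proof}

\section{Conclusion}

Motility always helps the invader. It helps the retreating species too when the competition is strong, but not in general. For large $k$, there is consequently no optimal diffusion ratio, and for $d\neq r$ the speed approaches its limit monotonically, at the exact rate $k^{-2/3}$.

We have not determined the exact set of parameters for which $d\mapsto c_{k,d}$ is decreasing. Our $k_0$ comes from a compactness argument and is not explicit; Theorem \ref{main} (3) only shows that $k_0\geq\alpha/r$. In particular, in the symmetric case $\alpha=r=1$, monotonicity in $d$ remains open for $d<1$ and $k<k_0$. Monotonicity in $k$ outside the asymptotic regime also remains open.

\begin{thebibliography}{99}

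\bibitem{ADD10} E. O. Alzahrani, F. A. Davidson, N. Dodds, Travelling waves in near-degenerate bistable competition models, \emph{Math. Model. Nat. Phenom.} 5 (2010), 13--35.

\bibitem{ADD12} E. O. Alzahrani, F. A. Davidson, N. Dodds, Reversing invasion in bistable systems, \emph{J. Math. Biol.} 65 (2012), 1101--1124.

\bibitem{Dockery} J. Dockery, V. Hutson, K. Mischaikow, M. Pernarowski, The evolution of slow dispersal rates: a reaction diffusion model, \emph{J. Math. Biol.} 37 (1998), 61--83.

\bibitem{GR} L. G\'alfi, Z. R\'acz, Properties of the reaction front in an $A+B\to C$ type reaction-diffusion process, \emph{Phys. Rev. A} 38 (1988), 3151--3154.

\bibitem{Gardner} R. A. Gardner, Existence and stability of travelling wave solutions of competition models: a degree theoretic approach, \emph{J. Differential Equations} 44 (1982), 343--364.

\bibitem{Review} L. Girardin, The effect of random dispersal on competitive exclusion -- a review, \emph{Math. Biosci.} 318 (2019), 108271.

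\bibitem{GN} L. Girardin, G. Nadin, Travelling waves for diffusive and strongly competitive systems: relative motility and invasion speed, \emph{European J. Appl. Math.} 26 (2015), 521--534; arXiv:1503.06076.

\bibitem{GKSV} R. Goh, T. J. Kaper, A. Scheel, T. Vo, Fronts in the wake of a parameter ramp: slow passage through pitchfork and fold bifurcations, \emph{SIAM J. Appl. Dyn. Syst.} 22 (2023).

\bibitem{KanOn} Y. Kan-On, Parameter dependence of propagation speed of travelling waves for competition-diffusion equations, \emph{SIAM J. Math. Anal.} 26 (1995), 340--363.

\bibitem{Kenne1} C. Kenne, Complete characterization of the sign of the wave speed in the symmetric Lotka-Volterra system under strong competition, arXiv:2608.16845 (2026).

\bibitem{Kenne2} C. Kenne, Monotonicity of the propagation speed with respect to the diffusion in a Lotka-Volterra competition-diffusion system, arXiv:2608.27431 (2026).

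\bibitem{MXZ} S. Ma, D. Xiao, M. Zhou, Propagation direction of bistable traveling fronts in the Lotka--Volterra competition--diffusion system, arXiv:2608.20795 (2026).

\bibitem{NO} K.-I. Nakamura, T. Ogiwara, Propagation speed of traveling waves for diffusive Lotka-Volterra system with strong competition, arXiv:2510.14311 (2025).

\end{thebibliography}

\end{document}
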